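\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\Rs{\mathbf R}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[A sharp growth threshold for Betti numbers]{A sharp growth threshold for Betti numbers in fractional Helly theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
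We determine how fast the Betti numbers below the middle dimension may grow in a topological fractional Helly theorem.

More precisely, let $\F$ be a family of subsets of $\R^d$, and suppose that the first $\lceil d/2\rceil$ reduced Betti numbers of any intersection of $t$ members are at most $\Psi(t)$, where $\Psi$ is nondecreasing. The other Betti numbers are unrestricted. We show that $\F$ satisfies a fractional Helly theorem whenever $\sum_t \log(1+\Psi(t))/t^2$ converges. An analogous statement holds in every space with a forbidden homological minor. So far this was known only for $\Psi$ bounded or growing extremely slowly.

In every even dimension $d\geq 6$ we show that convergence of the series is also necessary. In particular, growth of order $\exp(t/\log^2 t)$ is admissible there, and growth of order $\exp(t/\log t)$ is not.
\end{abstract}

\maketitle

\section{Introduction}

The fractional Helly theorem of Katchalski and Liu \cite{KL} says that if a positive fraction of the $(d+1)$-tuples in a finite family of convex sets in $\R^d$ intersect, then some point lies in a positive fraction of the sets. Much of combinatorial convexity can be derived from this property \cite{AKMM}, so one would like to know how far the convexity assumption can be weakened.

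Pat\'akov\'a \cite{Pat} proved that it suffices to bound the first $\lceil d/2\rceil$ Betti numbers of all intersections by a constant, at the price of considering longer tuples. Her proof builds a chain map into $\R^d$ that is constrained by the family, and confronts it with a homological van Kampen--Flores theorem. Kalai and Meshulam \cite{Kal,BK} had suggested, in analogy with VC-dimension, that the Betti numbers should even be allowed to grow with the number of sets being intersected. Avvakumov, Bin, and Goaoc \cite{ABG} recently showed that the bound in Pat\'akov\'a's theorem may indeed tend to infinity, if it does so slowly enough. This leaves the question of which growth rates are admissible. Even linear growth is far beyond their result.

In this paper we answer this question. We give a sufficient condition that allows almost exponential growth, in Euclidean space (Theorem~\ref{t:euclid}) and in every space with a forbidden homological minor (Theorem~\ref{t:general}). We also prove that in even dimensions $d\geq6$ the condition cannot be weakened at all (Theorem~\ref{t:sharp}).

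\section{Results}

\heading{Homological shatter functions.}
We use singular homology with coefficients in $\Z_2$ and write $\widetilde\beta_i$ for the $i$th reduced Betti number. For a family $\F$ of subsets of a topological space and an integer $k\geq1$, the \emph{$k$-level homological shatter function} of $\F$ is
\[
 \phi^k_\F(t):=\sup\Bigl\{\widetilde\beta_i\Bigl(\bigcap\G\Bigr)\colon \G\subseteq\F,\ 1\leq|\G|\leq t,\ 0\leq i<k\Bigr\}.
\]
The homological complexity of \cite{Pat} is $\sup_t\phi^k_\F(t)$. In the notation of \cite{ABG} our function is $\phi^{(k-1)}_\F$.

Throughout the paper $\Psi\colon\N\to[0,\infty)$ is nondecreasing. We call $\Psi$ \emph{moderate} if
\begin{equation}\label{e:moderate}
 \sum_{t\geq1}\frac{\log(1+\Psi(t))}{t^2}<\infty .
\end{equation}
Grouping the terms into dyadic blocks shows that \eqref{e:moderate} holds if and only if the series $\sum_j2^{-j}\log(1+\Psi(2^j))$ converges. Polynomials are moderate, and so are functions of order $\exp(t^{0.99})$ or $\exp(t/\log^2t)$. Functions of order $\exp(t/\log t)$ are not.

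Our main result consists of the next two theorems.

\begin{theorem}[Moderate growth implies fractional Helly]\label{t:euclid}
For every $d\geq1$ and every moderate $\Psi$ there is $\kappa>0$ with the following property. Let $\F$ be a family of $n\geq d+2$ subsets of $\R^d$ with $\phi_\F^{\lceil d/2\rceil}\leq\Psi$. If at least $\alpha\binom n{d+2}$ of the $(d+2)$-tuples of $\F$ intersect, then some point lies in at least $\kappa\alpha n$ members of $\F$.
\end{theorem}

\begin{theorem}[Faster growth does not]\label{t:sharp}
Let $d\geq6$ be even and suppose that $\Psi$ is not moderate. Then for every integer $h\geq 1$ and every $\beta\in(0,1)$ there is a finite family $\F$ of more than $h$ compact polyhedra in $\R^d$ such that
\begin{enumerate}[label=(\roman*)]
 \item $\phi^{d/2}_\F\leq\Psi$,
 \item every $h$ members of $\F$ have a common point, and
 \item no point lies in more than $\beta|\F|$ members of $\F$.
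\end{enumerate}
Moreover, all intersections of members of $\F$ have zero homology in dimensions $1,\dots,d/2-1$.
\end{theorem}

Recall that the \emph{fractional Helly number} of a family $\F$ is the least $m$ such that for every $\alpha>0$ there is $\beta>0$ with this property: in every finite subfamily $\G$ of at least $m$ sets in which an $\alpha$-fraction of the $m$-tuples intersect, some $\beta|\G|$ sets intersect. Placing the families of Theorem~\ref{t:sharp} for $h=2,3,\dots$ and $\beta=1/h$ into disjoint balls, we obtain a single family with no finite fractional Helly number. Hence we have an exact criterion.

\begin{corollary}\label{c:iff}
Let $d\geq6$ be even. Every family $\F$ of subsets of $\R^d$ with $\phi_\F^{d/2}\leq\Psi$ has a finite fractional Helly number if and only if $\Psi$ is moderate.
\end{corollary}

\subsection{Other ambient spaces}
The proof of Theorem~\ref{t:euclid} uses only one property of $\R^d$, namely that a certain complex has no homological almost-embedding into it (Definition~\ref{d:hae}). Such a complex is also called a \emph{forbidden homological minor} of the space \cite{Wag,GHP}.

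\begin{theorem}\label{t:general}
Let $K$ be a finite simplicial complex of dimension $k\geq1$ with at most $c+1$ vertices, where $c>k$. Let $\Rs$ be a topological space into which $K$ has no homological almost-embedding. For moderate $\Psi$ put
\[
 \kappa:=\prod_{\ell\geq0}\Bigl(16c\bigl(1+\Psi(c\,2^{\ell+1})\bigr)\Bigr)^{-c/2^\ell}>0 .
\]
Let $\F$ be a family of $n\geq c$ subsets of $\Rs$ with $\phi^k_\F\leq\Psi$. If at least $\alpha\binom nc$ of the $c$-tuples of $\F$ intersect, then some point lies in at least $\kappa\alpha n$ members of $\F$.
\end{theorem}

Besides $\R^d$, this applies for instance to compact $(\lceil d/2\rceil-1)$-connected PL manifolds of dimension $d\geq3$, with $k=\lceil d/2\rceil$; see \cite[Theorem~3]{ABG}.

For subcomplexes of a simplicial complex the tuples can be shortened. Let $\mu(K)$ be the maximum of $\dim\sigma+\dim\tau$ over disjoint faces $\sigma,\tau$ of $K$.

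\begin{corollary}\label{c:mu}
For every finite complex $K$ of dimension $k\geq1$, every moderate $\Psi$ and every $\alpha>0$ there is $\beta>0$ with the following property. Let $X$ be a finite simplicial complex with $K$ as a forbidden homological minor, and let $\F$ be a family of $n>\mu(K)$ subcomplexes of $X$ with $\phi_\F^k\leq\Psi$. If an $\alpha$-fraction of the $(\mu(K)+1)$-tuples of $\F$ intersect, then some $\beta n$ members of $\F$ intersect.
\end{corollary}

For compact polyhedra in $\R^d$ with $d$ even, this replaces $d+2$ by $d+1$. That is optimal, as generic hyperplane sections of a large cube show.

\subsection{Consequences and related results}

\heading{Bounded Betti numbers.}
Helly numbers were bounded by means of non-embeddability by Matou\v sek \cite{Mat97}, and then by Goaoc, Pat\'ak, Pat\'akov\'a, Tancer, and Wagner \cite{GPPTW}, who introduced constrained chain maps. Pat\'akov\'a \cite{Pat} extended the method to Radon numbers. Together with a theorem of Holmsen and Lee \cite{HL}, this gives a fractional Helly theorem for constant $\Psi$. Goaoc, Holmsen, and Pat\'akov\'a \cite{GHP} lowered the fractional Helly number to $\mu(K)+1$. These proofs use Ramsey's theorem repeatedly, and the resulting constants are enormous. For $\Psi\equiv b$, Theorem~\ref{t:general} gives a point in at least
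\[
 \frac{\alpha n}{(16c(b+1))^{2c}}
\]
of the sets. This is linear in $\alpha$ and inverse polynomial in $b$.

\heading{Growing Betti numbers.}
The closest earlier result is due to Avvakumov, Bin, and Goaoc \cite[Corollary~6]{ABG}; see also Bin \cite{Bin}. They prove that for each $K$ there exists some function $\Psi_K$ tending to infinity for which the fractional Helly number is at most $\mu(K)+1$. Their argument shows that the Radon number remains bounded, so the growth of $\Psi_K$ is limited by the Ramsey-type bounds of \cite{Pat}. Our proof does not pass through Radon numbers.

Kalai and Meshulam conjectured a fractional Helly theorem for $(d+1)$-tuples in $\R^d$ when \emph{all} Betti numbers grow polynomially; see \cite{Kal,BK} and \cite[Conjecture~1]{ABG}. This is the special case of Theorem~\ref{t:general} in which $K$ is the boundary of the $(d+1)$-simplex, $c=d+1$, and $\Psi$ is a polynomial. The subject of the present paper is the situation in which the upper half of the Betti numbers is not controlled at all. Corollary~\ref{c:iff} shows that the boundary then lies well above polynomial growth, and just below exponential growth.

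\heading{Small subfamilies do not suffice.}
Apply Theorem~\ref{t:sharp} with $\Psi(t)=0$ for $t\leq h$ and $\Psi(t)=2^t$ for $t>h$. We see that no fractional Helly theorem holds in $\R^6$ under the sole assumption that every intersection of at most $h$ sets is connected and has $\widetilde\beta_1=\widetilde\beta_2=0$, however large $h$ is.

\heading{Organization of the paper.}
Theorems~\ref{t:euclid} and~\ref{t:general} and Corollary~\ref{c:mu} are proved in Section~\ref{s:technique}. Section~\ref{s:construction} contains the construction for Theorem~\ref{t:sharp}. In Section~\ref{s:discussion} we discuss the cases that remain open.

\section{Technique}\label{s:technique}

We follow the plan of \cite{GPPTW,Pat}. A chain map is built dimension by dimension inside intersections of the given sets. The obstructions to extending it lie in the homology of these intersections, and they are made to cancel. We obtain the cancellation from a dimension count in place of Ramsey's theorem, which makes the cost linear in the Betti numbers. As in \cite{Pat}, the topological part of the argument (Sections~\ref{s:hae} and~\ref{s:ccm}) is kept apart from the combinatorial part (Sections~\ref{s:sampling} and~\ref{s:induction}).

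\heading{Notation \& convention.}
We put $[n]=\{1,\dots,n\}$. The simplex with vertices $0,\dots,p$ is denoted by $\Delta_p$, and $K^{(k)}$ is the $k$-skeleton of a complex $K$. For an indexed family $(A_w)_{w\in W}$ and a nonempty $\rho\subseteq W$ we write $A_\rho=\bigcap_{w\in\rho}A_w$. Members of an indexed family may coincide. We call $\rho$ a \emph{face} if $A_\rho\neq\emptyset$, and a \emph{maximal face} if it is contained in no larger face.

\subsection{Homological almost-embeddings}\label{s:hae}
The \emph{support} of a singular chain is the union of the images of the singular simplices occurring in it.

\begin{definition}[\cite{GPPTW}]\label{d:hae}
A \emph{homological almost-embedding} of a simplicial complex $K$ into a space $\Rs$ is a chain map $\gamma$ from the simplicial chains of $K$ to the singular chains of $\Rs$ such that
\begin{enumerate}[label=(\roman*)]
 \item every vertex is sent to a sum of an odd number of points, and
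 \item disjoint simplices are sent to chains with disjoint supports.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Corollary~14 and Lemma~15]{GPPTW}}]\label{t:vk}
Neither $\Delta_{d+2}^{(\lceil d/2\rceil)}$ nor $\Delta_{d+1}^{(d)}$ has a homological almost-embedding into $\R^d$.
\end{theorem}

Theorem~\ref{t:euclid} thus follows from Theorem~\ref{t:general} with $K=\Delta_{d+2}^{(\lceil d/2\rceil)}$ and $c=d+2$.

From now until the end of Section~\ref{s:induction}, let $K$, $k$, $c$ and $\Rs$ be as in Theorem~\ref{t:general}. For every $p\geq c$ the complex $K$ is isomorphic to a subcomplex of $\Delta_p^{(k)}$. Hence $\Delta_p^{(k)}$ has no homological almost-embedding into $\Rs$.

\subsection{Constrained chain maps}\label{s:ccm}
All the topology that we need is contained in the next proposition. It may be compared with the face number inequalities of Kalai and Pat\'akov\'a \cite{KP} for sets on surfaces, which are used in \cite{Pat} to lower fractional Helly numbers.

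\begin{proposition}\label{p:maximal}
Let $(A_w)_{w\in W}$ be a finite indexed family of subsets of $\Rs$ and let $p\geq c$. Then the number of maximal faces with exactly $p$ elements is at most
\begin{equation}\label{e:obstructions}
 \sum_{j=1}^k\ \sum_{\rho\subseteq W,\ |\rho|=p-j}\dim H_{j-1}(A_\rho).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of maximal faces with $p$ elements. We suppose that $|\mathcal M|$ exceeds \eqref{e:obstructions} and construct a homological almost-embedding of $\Delta_p^{(k)}$ into $\Rs$.

\heading{Cancelling the obstructions.}
For $q\geq1$ and $j\geq0$ put
\[
 D_{q,j}:=\bigoplus_{\rho\subseteq W,\ |\rho|=q}C_j(A_\rho).
\]
The singular boundary gives a map $\partial\colon D_{q,j}\to D_{q,j-1}$. For $q\geq2$ define $\delta\colon D_{q,j}\to D_{q-1,j}$ by $(\delta x)_\rho=\sum_{w\notin\rho}x_{\rho\cup\{w\}}$. Then $\partial\delta=\delta\partial$ and $\delta\delta=0$; this is the usual Mayer--Vietoris double complex.

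We construct subspaces $\Z_2^{\mathcal M}=V_0\supseteq V_1\supseteq\dots\supseteq V_k$ and linear maps $x^j\colon V_j\to D_{p-j,j}$ such that
\begin{equation}\label{e:zigzag}
 \partial x^j=\delta x^{j-1}\quad\text{on }V_j,\qquad j=1,\dots,k.
\end{equation}
Note that $p-k\geq1$. Choose a point $y_\sigma\in A_\sigma$ for each $\sigma\in\mathcal M$. Let $x^0(a)$ have the component $a_\sigma y_\sigma$ at $\sigma\in\mathcal M$, and let its other components be zero.

Suppose that $V_{j-1}$ and $x^{j-1}$ have been defined. For $a\in V_{j-1}$, every component of $\delta x^{j-1}(a)$ is a cycle. This is trivial for $j=1$, and for $j\geq2$ it follows from $\partial\delta x^{j-1}=\delta\delta x^{j-2}=0$. Passing to homology classes gives a linear map
\[
 V_{j-1}\longrightarrow\bigoplus_{|\rho|=p-j}H_{j-1}(A_\rho).
\]
Let $V_j$ be its kernel. We can define $x^j$ on a basis of $V_j$ so that \eqref{e:zigzag} holds, and extend it linearly.

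The codimension of $V_k$ in $V_0$ is at most \eqref{e:obstructions}, so $V_k$ contains a nonzero vector $a$. We fix it and write $x^j$ for $x^j(a)$.

\heading{The chain map.}
Choose $\sigma=\{w_1,\dots,w_p\}\in\mathcal M$ with $a_\sigma=1$. Give $w_i$ the color $i$, and give all other elements of $W$ the color $0$. The colors are thus the vertices of $\Delta_p$. For a face $T$ of $\Delta_p$, let $\mathcal R(T)$ be the collection of all sets $\rho\subseteq W$ with exactly one element of each color outside $T$ and no element of a color in $T$. If $\dim T=j$, these sets have $p-j$ elements. For $j\leq k$ we define
\[
 \gamma(T):=\sum_{\rho\in\mathcal R(T)}x^j_\rho\ \in C_j(\Rs).
\]
This chain is constrained by the family, in the sense that its support lies in $\bigcup_{\rho\in\mathcal R(T)}A_\rho$.

Let $j\geq1$. By \eqref{e:zigzag},
\[
 \partial\gamma(T)=\sum_{\rho\in\mathcal R(T)}\ \sum_{w\notin\rho}x^{j-1}_{\rho\cup\{w\}} .
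\]
If the color of $w$ is not in $T$, then $\rho\cup\{w\}$ contains two elements of that color. Such a set occurs exactly twice in the sum, and so it cancels. The remaining terms run exactly once through $\mathcal R(T\setminus\{i\})$ for each $i\in T$. Hence $\partial\gamma(T)=\sum_{i\in T}\gamma(T\setminus\{i\})$, and $\gamma$ is a chain map.

Since $\mathcal R(\{0\})=\{\sigma\}$, the chain $\gamma(\{0\})$ is the single point $y_\sigma$. For $i\neq 0$ the chain $\gamma(\{0\})+\gamma(\{i\})$ is a boundary, so $\gamma(\{i\})$ also consists of an odd number of points.

Finally, let $T$ and $T'$ be disjoint faces, and suppose that the supports of $\gamma(T)$ and $\gamma(T')$ meet. Then $\rho\cup\rho'$ is a face for some $\rho\in\mathcal R(T)$ and $\rho'\in\mathcal R(T')$. Every color occurs in $\rho\cup\rho'$, so this face contains $\sigma$ together with an element of color $0$. This contradicts the maximality of $\sigma$. Thus $\gamma$ is a homological almost-embedding of $\Delta_p^{(k)}$, which does not exist.
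\end{proof}

\begin{remark}\label{r:simplicial}
In \cite{GHP}, homological minors of a simplicial complex $X$ are defined with simplicial chains of $X$, and disjoint simplices are required to go to chains sharing no vertex. If the sets $A_w$ are subcomplexes of $X$, the proof above works unchanged for this definition, with the points $y_\sigma$ chosen to be vertices. The rest of the proof of Theorem~\ref{t:general} uses only Proposition~\ref{p:maximal}, so the theorem holds in that setting too.
\end{remark}

\subsection{Combinatorial part of the proof}\label{s:sampling}
Let $\F$ be as in Theorem~\ref{t:general}. Let $f_t$ be the probability that $t$ members of $\F$, chosen uniformly and independently, have a common point. We put $f_0=1$. The sequence $(f_t)$ is nonincreasing.

We apply Proposition~\ref{p:maximal} to a random sample, in the spirit of Clarkson and Shor \cite{CS} and of Matou\v sek's fractional Helly theorem for bounded VC-dimension \cite{Mat04}. The objects we sample are intersections of $m$ members of $\F$. The resulting loss is proportional to the Betti numbers, but it is incurred only once for $m$ sets.

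\begin{proposition}\label{p:ratio}
Let $m\geq1$, $p\geq c$ and $R\geq1$, and put $b:=1+\Psi(pm)$. Suppose that $f_{(q-1)m}\leq Rf_{qm}$ for $q=1,\dots,p$. Then
\[
 f_{pm}\leq 8pbR\cdot f_{(p+1)m}.
\]
\end{proposition}

\begin{proof}
Write $g_q=f_{qm}$. Put $u=\lceil4pbR\rceil$ and $s=p+u$. Let $A_1,\dots,A_s$ be independent random sets, each of which is the intersection of $m$ independent uniformly chosen members of $\F$.

A fixed $q$-element subset of $[s]$ is a face with probability $g_q$. By the union bound, a fixed $p$-element subset is a maximal face with probability at least $g_p-ug_{p+1}$. Each term of \eqref{e:obstructions} is at most $b$, and it vanishes unless $\rho$ is a face. Taking expectations in Proposition~\ref{p:maximal}, we get
\[
 \binom sp(g_p-ug_{p+1})\leq b\sum_{j=1}^k\binom s{p-j}g_{p-j}.
\]
We have $\binom s{p-j}\leq(p/u)^j\binom sp$ and $g_{p-j}\leq R^jg_p$. Since $pR/u\leq1/(4b)$ and $b\geq1$,
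\[
 g_p-ug_{p+1}\leq b\,g_p\sum_{j\geq1}(4b)^{-j}\leq\frac{g_p}3 .
\]
Therefore $g_p\leq\frac32u\,g_{p+1}$. The claim follows because $u\leq5pbR$.
\end{proof}

\subsection{The induction}\label{s:induction}

\begin{proof}[Proof of Theorem~\ref{t:general}]
We may assume that $\alpha>0$. For $j\leq c$, at least an $\alpha$-fraction of the $j$-element subfamilies of $\F$ intersect. Conditioning on the number of distinct sets in a random $c$-tuple gives $f_c\geq\alpha$.

Put $D_\ell:=16c\bigl(1+\Psi(c\,2^{\ell+1})\bigr)$. Since $\Psi$ is moderate, $\sum_\ell2^{-\ell}\log D_\ell$ converges, so $\kappa=\prod_\ell D_\ell^{-c/2^\ell}$ is positive. Define $R_0:=1/\alpha$ and $R_{\ell+1}:=(R_\ell D_\ell^{\,c})^2$. We prove by induction on $\ell$ that
\begin{equation}\label{e:claim}
 f_{(q-1)2^\ell}\leq R_\ell\,f_{q2^\ell}\qquad\text{for }q=1,\dots,c.
\end{equation}

\heading{Induction basis.}
For $q\leq c$ we have $f_{q-1}\leq1\leq f_q/\alpha$.

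\heading{Induction step.}
Assume \eqref{e:claim} and put $m=2^\ell$. Apply Proposition~\ref{p:ratio} successively for $p=c,c+1,\dots,2c-1$, with $R=R_\ell D_\ell^{\,p-c}$. In each application $8pb\leq D_\ell$, so its conclusion supplies the hypothesis of the next one. We obtain
\[
 f_{(q-1)m}\leq R_\ell D_\ell^{\,c}\,f_{qm}\qquad\text{for }q=1,\dots,2c.
\]
Combining these inequalities in consecutive pairs gives \eqref{e:claim} for $\ell+1$.

\heading{Conclusion.}
The recursion gives $R_\ell^{1/2^\ell}=\alpha^{-1}\prod_{i<\ell}D_i^{c/2^i}\leq(\kappa\alpha)^{-1}$. By \eqref{e:claim}, for $t=c\,2^\ell$ we have
\[
 f_t\geq R_\ell^{-c}\geq(\kappa\alpha)^t .
\]
Let $\beta n$ be the largest size of an intersecting subfamily of $\F$. If $t$ random members intersect, they all belong to one of at most $2^n$ intersecting subfamilies. Hence $f_t\leq2^n\beta^t$. Taking $t$th roots and letting $\ell\to\infty$ yields $\beta\geq\kappa\alpha$.
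\end{proof}

\subsection{Shorter tuples}
Corollary~\ref{c:mu} is obtained by the stepping-up argument of \cite{GHP}, which involves only intersections of boundedly many sets. It rests on the following result.

\begin{theorem}[{\cite[Theorem~2.1]{GHP}}]\label{t:ghp}
For every complex $K$ and all integers $b\geq1$ and $p>\mu(K)$ there is $t$ such that the following holds. Let $\F_1,\dots,\F_p$ be disjoint families, each of $t$ subcomplexes of a complex with $K$ as a forbidden homological minor. Suppose that every nonempty subfamily with at most one member from each $\F_i$ has nonempty intersection, and that this intersection satisfies $\widetilde\beta_j<b$ for $0\le j<\dim K$. Then some $2p-\mu(K)$ members of $\F_1\cup\dots\cup\F_p$ intersect.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{c:mu}]
Let $c=\max\{|V(K)|-1,k+1\}$, so that $c\geq\mu(K)+1$. Some member of $\F$ is nonempty, so by decreasing $\beta$ we may assume that $n$ is large.

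Suppose that $\mu(K)<p<c$ and that an $\varepsilon$-fraction of the $p$-tuples of $\F$ intersect. Take $t$ from Theorem~\ref{t:ghp} for an integer $b>\Psi(p)$. By the supersaturation theorem of Erd\H os and Simonovits \cite{ES}, the hypergraph of intersecting $p$-tuples contains at least $\delta n^{pt}$ complete $p$-partite subhypergraphs with classes of size $t$, where $\delta=\delta(\varepsilon,p,t)>0$. By Theorem~\ref{t:ghp}, each of them contains $p+1$ sets with a common point. Any $p+1$ sets belong to $O_{p,t}(n^{pt-p-1})$ of these subhypergraphs. Hence a positive fraction of the $(p+1)$-tuples intersect, and this fraction depends only on $\varepsilon$, $p$, $K$ and $\Psi$.

We repeat the step until $p=c$, and then apply Theorem~\ref{t:general} in the form of Remark~\ref{r:simplicial}.
\end{proof}

\section{Sharpness in even dimensions}\label{s:construction}

In this section we prove Theorem~\ref{t:sharp}. We fix $k=d/2\geq3$, a function $\Psi$ that is not moderate, an integer $h$, and $\beta\in(0,1)$.

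The construction runs the induction of Section~\ref{s:induction} backwards. We imagine a point common to all the sets. At a sequence of scales we split each point into several new ones, each of which lies in slightly fewer sets. The new points are joined by cells that only small subfamilies have in common. These cells cross in $\R^{2k}$, and we arrange that every crossing can be absorbed.

\subsection{The tree}
In a rooted tree we write $w\preceq v$ if $w$ equals $v$ or is a descendant of $v$. The root has level $0$.

\begin{lemma}\label{l:tree}
There are a finite set $I$ with $|I|>h$, a finite rooted tree with all leaves at the same level $L\geq1$, integers $h\leq t_0<t_1<\dots<t_{L-1}$, and nonempty sets $S_v\subseteq I$ for the nodes $v$, with the following properties. We put $t_L=\infty$.
\begin{enumerate}[label=\textup{(T\arabic*)}]
 \item The set of the root is $I$, and $S_w\subseteq S_v$ whenever $w\preceq v$.
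 \item For $\ell\geq1$ there are at most $1+\Psi(t_{\ell-1})$ nodes at level $\ell$.
 \item If $v$ has level $\ell$, $\sigma\subseteq S_v$ and $|\sigma|\leq2t_\ell$, then $\sigma\subseteq S_\lambda$ for some leaf $\lambda\preceq v$.
 \item Every leaf $\lambda$ satisfies $|S_\lambda|\leq\beta|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a covering statement. Let $1\leq r\leq t$ and $m=8t$. We claim that there is a family of at most $m2^r$ subsets of $[m]$, each of size $m-r$, such that every subset of size at most $2t$ is contained in one of them. Indeed, a uniformly random $r$-element subset of $[m]$ misses a given set of size at most $2t$ with probability at least $(1-2t/7t)^r\geq2^{-r}$. Take the complements of $m2^r$ independent random $r$-element subsets. They fail to have the required property with probability at most $2^me^{-m}<1$.

Now we choose the parameters. Let $\psi_j=\log_2(1+\Psi(2^j))$ for $j\geq0$, and let $\delta_j=\psi_j-\psi_{j-1}\geq0$ for $j\geq1$. We have
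\[
 \sum_{j\geq0}2^{-j}\psi_j=2\psi_0+2\sum_{j\geq1}2^{-j}\delta_j,
\]
so $\sum_j2^{-j}\delta_j=\infty$. Put $\varrho_j=\min\{2^j,\lfloor\delta_j\rfloor-j-3\}$, and call $j$ \emph{good} if $\varrho_j\geq1$. The sum of $2^{-j}\varrho_j$ over good $j$ diverges. This is clear if $\varrho_j=2^j$ for infinitely many $j$. Otherwise $\varrho_j\geq\delta_j-j-4$ for all large $j$, and $\sum_j2^{-j}(j+4)$ converges.

We can therefore choose good indices $j_1<\dots<j_L$ with $2^{j_1}\geq h$ and $\sum_\ell2^{-j_\ell-3}\varrho_{j_\ell}\geq\ln(1/\beta)$. For $\ell=1,\dots,L$ put
\[
 t_{\ell-1}=2^{j_\ell},\qquad m_\ell=8t_{\ell-1},\qquad r_\ell=\varrho_{j_\ell}.
\]
Let $\mathcal E_\ell$ be the family of subsets of $[m_\ell]$ given by the covering statement for $t=t_{\ell-1}$ and $r=r_\ell$. Then $\log_2|\mathcal E_\ell|\leq j_\ell+3+r_\ell\leq\delta_{j_\ell}$.

Let $I=[m_1]\times\dots\times[m_L]$. The nodes at level $\ell$ are the sequences $v=(E_1,\dots,E_\ell)$ with $E_i\in\mathcal E_i$, and the children of a node are its extensions by one term. Put
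\[
 S_v=E_1\times\dots\times E_\ell\times[m_{\ell+1}]\times\dots\times[m_L].
\]
Property (T1) is immediate. Property (T2) follows from $\delta_{j_1}+\dots+\delta_{j_\ell}\leq\psi_{j_\ell}$. For (T3), note that for each $i>\ell$ the projection of $\sigma$ to $[m_i]$ has at most $2t_\ell\leq2t_{i-1}$ elements, so it lies in a member of $\mathcal E_i$. Finally, for a leaf $\lambda$,
\[
 \frac{|S_\lambda|}{|I|}=\prod_\ell\Bigl(1-\frac{r_\ell}{m_\ell}\Bigr)\leq\exp\Bigl(-\sum_\ell\frac{r_\ell}{m_\ell}\Bigr)\leq\beta.\qedhere
\]
\end{proof}

\subsection{The abstract complex}\label{s:complex}
We build a $k$-dimensional simplicial complex $X$. Every simplex will have an \emph{owner}, which is a node $v$, and a \emph{label}, which is a nonempty subset of $S_v$. When we pass from a simplex to one of its faces, the label can only grow and the owner can only move down the tree. Hence the simplices with owner $\preceq v$ and label containing $\sigma$ form a subcomplex, which we denote by $X_{v,\sigma}$.

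We begin with one vertex for each leaf $\lambda$. We denote it by $\lambda$ as well, and give it owner $\lambda$ and label $S_\lambda$. Then we process the remaining nodes, each after all its descendants. For a node $v$ at level $\ell<L$, we go through all nonempty sets $\sigma\subseteq S_v$ with $|\sigma|\leq t_\ell$, in order of nonincreasing size, and perform the following step.
\begin{quote}
Let $Y$ be the current complex $X_{v,\sigma}$. Attach a cone with a new apex over $Y^{(k-1)}$. Give all new simplices the owner $v$ and the label $\sigma$.
\end{quote}
By (T3), $Y$ contains a leaf. After the step, $X_{v,\sigma}$ is homotopy equivalent to $Y/Y^{(k-1)}$, which is a wedge of $k$-spheres or a point. Later steps do not change $X_{v,\sigma}$, because each of them has an owner that is not $\preceq v$, or a label that does not contain $\sigma$. Thus in the final complex:
\begin{equation}\label{e:connected}
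 \begin{gathered}
 \text{if $v$ has level $\ell$, $\emptyset\neq\sigma\subseteq S_v$ and $|\sigma|\leq t_\ell$,}\\
 \text{then $X_{v,\sigma}$ is $(k-1)$-connected and contains a leaf.}
 \end{gathered}
\end{equation}
This also holds for $\ell=L$, where $X_{v,\sigma}$ is a single vertex.

For $i\in I$, let $X_i$ be the subcomplex of all simplices whose label contains $i$.

\begin{lemma}\label{l:abstract}
For every nonempty $\sigma\subseteq I$, the complex $X_\sigma=\bigcap_{i\in\sigma}X_i$ is a disjoint union of at most $1+\Psi(|\sigma|)$ complexes, each of which is $(k-1)$-connected. It is nonempty if $|\sigma|\leq h$, and it is empty if $|\sigma|>\beta|I|$.
\end{lemma}

\begin{proof}
Let $\ell$ be the least level with $|\sigma|\leq t_\ell$. A simplex owned by a node at a level $\ell'<\ell$ has a label of size at most $t_{\ell'}<|\sigma|$, so it is not in $X_\sigma$. Consequently $X_\sigma$ is the disjoint union of the complexes $X_{v,\sigma}$ over the nodes $v$ at level $\ell$ with $\sigma\subseteq S_v$. Each of them is $(k-1)$-connected by \eqref{e:connected}.

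If $\ell=0$, there is exactly one such node. This covers the case $|\sigma|\leq h$. If $\ell\geq1$, then by (T2) there are at most $1+\Psi(t_{\ell-1})\leq1+\Psi(|\sigma|)$ of them. Finally, a nonempty $X_\sigma$ contains a leaf, and then $|\sigma|\leq\beta|I|$ by (T4).
\end{proof}

\subsection{A map with harmless crossings}
For a point $x\in X$ let $S(x)=\{i\colon x\in X_i\}$. This is the label of the simplex whose relative interior contains $x$.

We call a map $f\colon X\to\R^{2k}$ \emph{generic} if it is linear on the simplices of some subdivision of $X$, and the images of the vertices of this subdivision have algebraically independent coordinates. A generic map is injective except on finitely many pairwise disjoint pairs $\{x,x'\}$ with $f(x)=f(x')$. We call them \emph{double pairs}. The points of a double pair lie in the interiors of $k$-simplices of the subdivision.

We call a double pair $\{x,x'\}$ \emph{harmless} if there is a vertex $\lambda$ of $X$ that can be joined to $x$ by a path in $X_{S(x)}$ and to $x'$ by a path in $X_{S(x')}$.

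\begin{lemma}\label{l:map}
There is a generic map $f\colon X\to\R^{2k}$ all of whose double pairs are harmless.
\end{lemma}

\begin{proof}
Choose a closed round ball $Q_v\subset\R^{2k}$ for each node $v$, so that the balls of the children of $v$ are pairwise disjoint and lie in the interior of $Q_v$. For $\sigma\subseteq S_v$ define
\[
 U_{v,\sigma}:=\operatorname{int}Q_v\setminus\bigcup\{Q_w\colon w\preceq v,\ \sigma\not\subseteq S_w\}.
\]
This is an open ball with finitely many disjoint closed balls removed from its interior. So it is $(2k-2)$-connected, and in particular $(k-1)$-connected.

If $w\preceq v$ and $\sigma\subseteq\tau\subseteq S_w$, then $U_{w,\tau}\subseteq U_{v,\sigma}$. To see this, let $w'\preceq v$ satisfy $\sigma\not\subseteq S_{w'}$. By (T1), $w'$ is neither $w$ nor an ancestor of $w$. So either $Q_{w'}$ is disjoint from $Q_w$, or $w'\preceq w$ and $Q_{w'}$ is among the balls removed in the definition of $U_{w,\tau}$.

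We now define a continuous map that sends every closed simplex with owner $v$ and label $\sigma$ into $U_{v,\sigma}$. A leaf is sent to the center of its ball. At the step of Section~\ref{s:complex} for $v$ and $\sigma$, the complex $Y$ has already been mapped into $U_{v,\sigma}$, by the inclusion just proved. The restriction to $Y^{(k-1)}$ is null-homotopic in $U_{v,\sigma}$, so it extends over the cone. The sets $U_{v,\sigma}$ are open and $X$ is compact. Hence a sufficiently close generic approximation $f$ has the same property.

Let $\{x,x'\}$ be a double pair of $f$, and let $z=f(x)=f(x')$. Let $v,\sigma$ and $v',\sigma'$ be the owners and labels of the $k$-simplices of $X$ containing $x$ and $x'$. Neither owner is a leaf. The nodes whose balls contain $z$ form a chain in the tree. Let $u$ be the lowest of them, and let $\ell$ be its level. Then $u\preceq v$ and $u\preceq v'$. Since $z\in U_{v,\sigma}\cap U_{v',\sigma'}$, we have $\sigma\cup\sigma'\subseteq S_u$. The levels of $v$ and $v'$ are at most $\ell$, so $|\sigma\cup\sigma'|\leq2t_\ell$.

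By (T3), there is a leaf $\lambda\preceq u$ with $\sigma\cup\sigma'\subseteq S_\lambda$. The complex $X_{v,\sigma}$ contains $x$ and $\lambda$, and $X_{v',\sigma'}$ contains $x'$ and $\lambda$. Both are connected by \eqref{e:connected}, so the pair is harmless.
\end{proof}

\subsection{Absorbing the crossings}
The last ingredient is a variant of van Kampen's device for removing intersections of adjacent simplices \cite{vK,FKT}. Here we need the assumption $k\geq3$.

\begin{lemma}\label{l:absorb}
There are pairwise distinct compact polyhedra $F_i\subset\R^{2k}$, $i\in I$, such that $F_\tau$ is homotopy equivalent to $X_\tau$ for every nonempty $\tau\subseteq I$.
\end{lemma}

\begin{proof}
Let $f$ be the map from Lemma~\ref{l:map}. Call the points of its double pairs \emph{special}. For each double pair $\{x,x'\}$ fix a vertex $\lambda$ witnessing that it is harmless. Note that $S(\lambda)\supseteq S(x)\cup S(x')$. Choose a simple PL arc $P_x$ from $x$ to $\lambda$ in $X_{S(x)}$ that contains no special point other than $x$. Such an arc is obtained by going from $x$ to a vertex of its simplex, and then along edges. Choose $P_{x'}$ in the same way.

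\heading{Attaching discs.}
For each special point $x$, glue a $2$-disc $B_x$ to $X$ by identifying one half of its boundary with $P_x$. Let $a_x$ be the other half; it is an arc from $x$ to $\lambda$. Call the resulting space $\widehat X$, and put
\[
 \widehat X_i:=X_i\cup\bigcup\{B_x\colon i\in S(x)\}.
\]
Then $\widehat X_\tau$ is the union of $X_\tau$ and the discs $B_x$ with $\tau\subseteq S(x)$. It deformation retracts onto $X_\tau$.

\heading{Folding.}
For each double pair, identify $a_x$ with $a_{x'}$ by a PL homeomorphism that fixes $\lambda$ and takes $x$ to $x'$. Let $Z$ be the resulting compact polyhedron, and let $Z_i$ be the image of $\widehat X_i$. We call the common image of $a_x$ and $a_{x'}$ a \emph{seam}.

The intersection $Z_\tau$ consists of the image of $\widehat X_\tau$ and of all seams with $\tau\subseteq S(x)\cup S(x')$. The endpoint $\lambda$ of such a seam lies in $X_\tau$. The arcs $a_x$ contained in $\widehat X_\tau$ form disjoint stars centered at vertices of $X_\tau$, and so do the seams contained in $Z_\tau$. Contracting each star to its center changes neither homotopy type, and it turns $\widehat X_\tau$ and $Z_\tau$ into homeomorphic spaces. Therefore $Z_\tau\simeq\widehat X_\tau\simeq X_\tau$.

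\heading{Embedding.}
The image $\overline X$ of $X$ in $Z$ is obtained by identifying the two points of each double pair. So $f$ induces a PL embedding of $\overline X$ into $\R^{2k}$. Triangulate $Z$ so that $\overline X$ is an induced subcomplex on whose simplices this embedding is linear. Every simplex outside $\overline X$ has dimension at most $2$. Call the vertices outside $\overline X$ \emph{new}. Send them to points whose coordinates are algebraically independent over the field generated by the coordinates already used, and extend linearly.

We claim that this map is injective. Suppose that $y,y'\in Z$ have the same image, and that their barycentric coordinates differ at some new vertex $w$. Then the image of $w$ lies in the affine hull of the images of the other vertices of the two simplices carrying $y$ and $y'$. One of these simplices contains $w$ and so has at most three vertices. Hence there are at most $k+3$ other vertices, and their hull has dimension at most $k+2<2k$. This contradicts the choice of the image of $w$.

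So $y$ and $y'$ have the same coordinates at all new vertices. If their remaining coordinates are not all zero, then after normalization these define two points of $\overline X$ with the same image. These points coincide, and so $y=y'$.

Let $F_i$ be the image of $Z_i$. Then $F_\tau$ is homeomorphic to $Z_\tau$. The apex of the cone attached for the root and $\sigma=\{i\}$ lies in $F_i$ and in no other set, so the sets are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\F=\{F_i\colon i\in I\}$ be the family from Lemma~\ref{l:absorb}; it has more than $h$ members. By Lemma~\ref{l:abstract}, an intersection of $t$ members has $\widetilde\beta_0\leq\Psi(t)$ and zero homology in dimensions $1,\dots,k-1$. As $\Psi$ is nondecreasing, $\phi^k_\F\leq\Psi$. The same lemma shows that every $h$ members intersect, and that no subfamily of more than $\beta|\F|$ members does.
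\end{proof}

\section{Discussion}\label{s:discussion}

\subsection{Where the series comes from}
Consider the rate $\frac1t\log(1/f_t)$. The upper bound on it that we carry through Section~\ref{s:induction} increases by $O\bigl(\frac1t\log(2+\Psi(2t))\bigr)$ when $t$ is doubled. In Section~\ref{s:construction} we use the components allowed at scale $t$ to lower the logarithm of the depth, and the total decrease is governed by the same series. Series of this form are familiar from the theorem of de Bruijn and Erd\H os on nearly subadditive sequences \cite{dBE}.

\subsection{Other dimensions}
Our sufficient condition holds in every dimension, but we prove its necessity only for even $d\geq6$. For $d=4$, the discs of Lemma~\ref{l:absorb} may meet other $2$-cells. For odd $d$, a generic map of a $\lceil d/2\rceil$-dimensional complex has curves of double points.

\begin{problem}
Is condition \eqref{e:moderate} necessary for $d=4$ and for odd $d\geq3$?
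\end{problem}

\subsection{$(p,q)$-theorems}
For bounded $\Psi$ one obtains a $(p,q)$-theorem by applying the fractional Helly theorem to the family of all intersections of members of $\F$; see \cite{AKMM,Pat}. For unbounded $\Psi$, the shatter function of that larger family need not be bounded by any finite function, so this argument does not apply.

\begin{problem}
Do families in $\R^d$ with $\phi_\F^{\lceil d/2\rceil}\leq\Psi$ satisfy a $(p,q)$-theorem for every moderate $\Psi$?
\end{problem}

\end{document}
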